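\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\euc}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Desingularization of Einstein metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard proved that a nondegenerate asymptotically hyperbolic Einstein
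4-orbifold can be desingularized at its $A_1$ points if the self-dual
part of the curvature operator has a kernel there. We give a shorter
proof. The orbifold and Eguchi--Hanson metrics are added rather than
interpolated, and the conformal infinity is one of the unknowns of the
linear problem. The linearized equation then has a uniformly bounded
right inverse, and no equation has to be solved modulo obstructions.
\end{abstract}

\maketitle

A noncollapsed sequence of Einstein 4-manifolds may converge to an
orbifold, while Ricci-flat asymptotically locally Euclidean (ALE) spaces
bubble off at the singular points \cite{And89,BKN89}. The reverse process
is obstructed. For the singularity $\R^4/\Z_2$ and the Eguchi--Hanson
bubble, Biquard \cite{Biq13} identified the obstruction as a condition on
the curvature of the orbifold, and showed that it is the only one in the
asymptotically hyperbolic setting. The subject of this article is a
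simpler proof of that existence theorem.

Let $M_0$ be the interior of a compact, connected, oriented 4-orbifold
with boundary $\partial M_0=\{x=0\}$, whose singular points are isolated
and interior. A metric is asymptotically hyperbolic (AH) if near the
boundary it differs from $x^{-2}(dx^2+\gamma)$ by an element of
$x^\mu C^{2,\alpha}$, for some $\mu>0$ and some smooth metric $\gamma$ on
$\partial M_0$. The class $[\gamma]$ is its conformal infinity. An AH
Einstein metric has $\Ric=-3g$. It is \emph{nondegenerate} if it has no
$L^2$ infinitesimal Einstein deformation, that is, if the operator $P$ of
\S\ref{sec:gauge} has no $L^2$ kernel. We write
$\bR^+=W^++\frac{\Scal}{12}$ for the block of the curvature operator
$\bR$ acting on self-dual 2-forms, and $\eh$ for the Eguchi--Hanson metric
on $Y=T^*S^2$, scaled so that the zero section has area $1$.

\begin{theo}[Biquard]\label{th:main}
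Let $(M_0,g_0)$ be a nondegenerate AH Einstein orbifold. Let
$p_1,\dots,p_m$ be some or all of its singular points, each of type
$\R^4/\Z_2$, and suppose that
\[ \det\bR^+_{g_0}(p_a)=0,\qquad a=1,\dots,m. \]
Let $M$ be obtained by replacing each $p_a$ with a sphere $S_a$ of
self-intersection $-2$, the other singular points being kept. Then for
all small $t>0$ there is an AH Einstein metric $g_t$ on $M$ such that
\begin{itemize}
\item each $S_a$ has area $t$;
\item as $t\to0$, $g_t\to g_0$ in $C^\infty$ on compact subsets of
  $M_0-\{p_1,\dots,p_m\}$;
\item as $t\to0$, near each $S_a$ and after a dilation, $g_t/t\to\eh$ in
  $C^\infty$ on compact subsets of $Y$.
\end{itemize}
\end{theo}

Nothing is assumed about the rank of $\bR^+_{g_0}(p_a)$. The family can be
taken smooth in $t$ (Remark \ref{rem:smooth}). The other results of
\cite{Biq13}, on necessity and on the wall in the space of conformal
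infinities, are not considered here; for necessity see also
\cite{Ozu22,Yao26}.

The proof in \cite{Biq13} first corrects $\eh$ by a solution of a linear
problem with quadratic growth, and glues the result to $g_0$ at an
intermediate scale. It then solves the Einstein equation modulo a space
of obstructions which depends on the unknown metric, and expands the
obstructions in $t$. Finally it cancels them by varying the conformal
infinity and the gluing angle, in a way which depends on the rank of
$\bR^+$. The later versions of the construction \cite{Biq16,MV20,Biq17}
keep the corrected bubble and the reduction modulo obstructions.

Two changes make these stages unnecessary. First, near $p_a$ we use the
sum of the two metrics minus the flat metric, like the composite
expansion of matched asymptotics. Its error, once divided by $t$, decays
fast and converges to a fixed tensor $f$ on $Y$. This tensor depends
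affinely on the quadratic part of the orbifold metric, and its component
in the cokernel of the linearized operator is $\bR^+\omega_1$, where
$\omega_1$ is the K\"ahler form. Second, we take finitely many parameters
of the conformal infinity as unknowns from the outset. In the equation
divided by $t$ they act at order one, and they fill the cokernel. The
problem is then an unobstructed gluing problem, solved by one contraction
with fixed weights, for all the points and all ranks at once. The area
condition is simply one of the equations.

Several ingredients are borrowed. The computation of the obstruction
through the curvature of $\Lambda^+$ is that of \cite{Biq16}. The control
of jets by the conformal infinity, through duality and unique
continuation, is an idea of \cite{Biq13}, and a more general result is
given in \cite{Biq17}. We prove what we need by a single duality argument,
with no decomposition into representations. Varying the conformal
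infinity to gain surjectivity goes back to Anderson \cite{And08}. In a
toric setting, Li and Sun \cite[Appendix B]{LS26} augment the linearized
operator in a similar way, with a cone angle for the cokernel and the area
for the kernel. Logarithmic cutoffs are a standard device \cite{DK90}. No
result of \cite{Biq13} or its sequels is used. Apart from local elliptic
theory and standard formulas, we rely on the four general facts (A)--(D)
stated below.

The gauge is set up in \S\ref{sec:gauge}, and the obstruction is computed
in \S\ref{sec:eh}. In \S\ref{sec:infinity}--\ref{sec:jets} we deform the
orbifold so as to move $\bR^+$ at the points $p_a$. The gluing occupies
\S\ref{sec:approx}--\ref{sec:einstein}.

\section{The Einstein equation in Bianchi gauge}\label{sec:gauge}

We identify vector fields with 1-forms and put $\delta^*X=\frac12\Lie_Xg$,
with adjoint $\delta$. The map $Gh=h-\frac12(\tr h)g$ is a self-adjoint
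involution of symmetric 2-tensors, and $B=\delta G$ is the Bianchi
operator. Given a constant $\Lambda$ and a reference metric $\hat g$, set
\[ \Phi_{\hat g}(g)=\Ric_g-\Lambda g+\delta_g^*B_{\hat g}\,g . \]
The equation $\Phi_{\hat g}(g)=0$ is elliptic for $g$ near $\hat g$, so its
$C^{2,\alpha}$ solutions there are smooth. Its linearization at $\hat g$ is
\[ P=L+\delta^*B=\tfrac12\Delta_L-\Lambda,\qquad L=d\Ric-\Lambda, \]
where $\Delta_L$ is the Lichnerowicz Laplacian. The operator $P$ is
formally self-adjoint and commutes with $G$. For any metric,
$B\delta^*=\frac12(\nabla^*\nabla-\Ric)$. If $\Ric=\Lambda g$, then also
\begin{equation}\label{eq:id}
 L\delta^*=0,\qquad BL=0,\qquad BP=\tfrac12(\nabla^*\nabla-\Lambda)B .
\end{equation}
See \cite{Bes87} for these formulas. The next lemma is the maximum
principle of \cite{FLW11}.

\begin{lemm}\label{lem:gauge}
Suppose that $\Lambda<0$, that $\Phi_{\hat g}(g)=0$, and that
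$\xi=B_{\hat g}g$ tends to zero at infinity. Then $\xi=0$, so
$\Ric_g=\Lambda g$.
\end{lemm}
\begin{proof}
Applying $B_g$ to the equation gives $\nabla^*\nabla\xi=\Ric(\xi)$. Since
$\Ric=\Lambda g-\delta^*\xi$, we get
\[ \tfrac12\nabla^*\nabla|\xi|^2+|\nabla\xi|^2
   =\Lambda|\xi|^2-\tfrac12\langle\xi,d|\xi|^2\rangle . \]
At a positive maximum of $|\xi|^2$ the left side would be nonnegative and
the right side negative.
\end{proof}

Fix $\alpha\in(0,1)$. On $(M_0,g_0)$, with $\Lambda=-3$, we use the
following results.

\smallskip
(A) \emph{Boundary regularity} \cite{CDLS05,BH14}. In a suitable collar,
$g_0=x^{-2}(dx^2+\gamma_x)$, where the metrics $\gamma_x$ on
$\partial M_0$ are smooth up to $x=0$. We extend $x$ so that $0<x\le1$, with
$x=1$ near the singular points.

\smallskip
(B) \emph{Fredholm theory} \cite[Theorem C, Proposition D]{Lee06},
\cite{Biq00}. For a metric equal to $g_0$ near the boundary, and for
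$0<\mu<3$ and $j\ge0$, the operator
$P:x^\mu C^{j+2,\alpha}\to x^\mu C^{j,\alpha}$ is Fredholm of index zero,
and its kernel is the $L^2$ kernel. (Interior orbifold points change
nothing in the proof: one works in local covers.) For $g_0$ it is
therefore an isomorphism.

\smallskip
(C) \emph{Unique continuation} \cite[Th\'eor\`eme 2]{Biq08}. If $h$ is
defined near the boundary, with $Lh=0$, $h(\partial_x,\cdot)=0$ and
$|h|=o(x^3)$, then $h=0$ near the boundary. We need this only when $h$
and all its derivatives vanish to infinite order.

\section{The obstruction on Eguchi--Hanson}\label{sec:eh}

Outside its zero section $S$, the manifold $Y$ is $(\R^4-0)/\Z_2$, with
coordinate $y$, radius $r=|y|$ and flat metric $\euc$. Let $\sigma_i$ be
the invariant coframe of $S^3$, with $d\sigma_1=2\sigma_2\wedge\sigma_3$
and cyclically, such that the $\omega_i^\euc=\frac12d(r^2\sigma_i)$ are the
standard self-dual forms. With $w=(r^4+\pi^{-2})^{1/2}$,
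\[ \eh=\frac{r^2}{w}(dr^2+r^2\sigma_1^2)+w(\sigma_2^2+\sigma_3^2). \]
The bundle $\Lambda^+$ is trivialized by the parallel forms
$\omega_1=\frac12d(w\sigma_1)$, $\omega_2=\omega_2^\euc$,
$\omega_3=\omega_3^\euc$, with complex structures $I_i$. The form
\[ \Omega=-\tfrac12d\Big(\frac{\sigma_1}{w}\Big)
  =\frac1{w^2}\Big(\frac{r^3}{w}dr\wedge\sigma_1-w\,\sigma_2\wedge\sigma_3\Big) \]
is smooth on $Y$, closed and anti-self-dual, and its restriction to $S$
is $-\pi^2\omega_1$. Put $o_i=\Omega(I_i\cdot,\cdot)$. These tensors are
symmetric and trace-free.

Let $\rho=(1+r^4)^{1/4}$. The notation $u=O(\rho^\beta)$, or
$O(r^\beta)$, will include the bounds $|\nabla^ju|\le C_j\rho^{\beta-j}$.
Thus $\eh-\euc$ and the $o_i$ are $O(r^{-4})$ at infinity. Define spaces of
symmetric 2-tensors by the norms
\begin{equation}\label{eq:norms}
 \|u\|_{\cU_Y}=\|\rho^{-1}u\|_{C^{2,\alpha}(\rho^{-2}\eh)},\qquad
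 \|v\|_{\cV_Y}=\|\rho\,v\|_{C^{0,\alpha}(\rho^{-2}\eh)} .
\end{equation}
They are the scale-invariant H\"older versions of the bounds
$|u|_\eh\le C\rho^{-1}$ and $|v|_\eh\le C\rho^{-3}$. Here $\Lambda=0$, and
the last result we quote is the following.

\smallskip
(D) \emph{Laplace-type operators on ALE spaces} \cite{Bar86,LM85}. The
operator $P:\cU_Y\to\cV_Y$ is Fredholm, and its image is the
$L^2$-orthogonal of its kernel. Each element of the kernel is
$c\,r^{-2}+O(r^{-5/2})$, with $c$ a constant tensor.

\smallskip
Finally, let $A(u)=\frac12\int_S\tr_Su$ be the first variation of the area
of $S$. The following lemma is classical.

\begin{lemm}\label{lem:ker}
The kernel of $P:\cU_Y\to\cV_Y$ is spanned by $o_1,o_2,o_3$, and
$A(o_1)\ne0$.
\end{lemm}
\begin{proof}
Write a symmetric tensor as $\phi\,\eh+\sum\eta_i(I_i\cdot,\cdot)$, with
the $\eta_i$ anti-self-dual. Since the $I_i$ are parallel, $\Delta_L$ acts
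as the Hodge Laplacian on $\phi$ and on each $\eta_i$. So the $o_i$ lie in
the kernel, and for any element of the kernel $\phi=0$ by the maximum
principle.

Each $\eta=\eta_i=c\,r^{-2}+O(r^{-5/2})$ is closed, by integration by
parts. Hence $dr\wedge c=0$ and $c=0$. After subtracting a multiple of
$\Omega$, we may assume $\int_S\eta=0$, so that $\eta$ is exact. Radial
integration from infinity gives a primitive $O(r^{-3/2})$ on the end, which
extends to a global primitive because $H^1(S^3/\Z_2,\R)=0$. By Stokes'
theorem, $\int|\eta|^2=-\int\eta\wedge\eta=0$.

On $TS$, the tensor $o_1$ is a nonzero constant multiple of the metric, so
$A(o_1)\neq0$.
\end{proof}

Call $H=H_{ijkl}y^iy^jdy^kdy^l$ a \emph{quadratic tensor}, and write
$\bR(H)$, $\Ric(H)$ for the curvature of $\euc+H$ at the origin. These are
linear in $H$, and every algebraic curvature tensor is of the form
$\bR(H)$. Fix a cutoff $\psi(r)\in[0,1]$, zero for $r\le1$ and equal to $1$
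for $r\ge2$. If $\Ric(H)=-3\euc$, then
\[ f_H:=d_\eh\Ric(\psi H)+3\,\eh=O(\rho^{-4}), \]
since the same expression vanishes for the flat metric when $r\ge2$.

\begin{lemm}\label{lem:obs}
There is a constant $c\ne0$ such that, whenever $\Ric(H)=-3\euc$,
\[ \int_Y\langle f_H,o_i\rangle
   =c\,\langle\bR^+(H)\omega_1^\euc,\omega_i^\euc\rangle,\qquad i=1,2,3. \]
\end{lemm}
\begin{proof}
Consider $\eh+\lambda\psi H$, which is a metric on any given compact set
for small $\lambda$. Transport the $\omega_i$ to a frame
$\omega_i(\lambda)$ of its bundle $\Lambda^+$ by the symmetric isometry of
tangent spaces. Up to a universal factor, the 2-forms
$\bR\,\omega_i(\lambda)$ are the components of the curvature of
$\Lambda^+$ in this frame. The connection form vanishes at $\lambda=0$, so
their derivatives at $\lambda=0$ are exact forms $da_i$.

The block of $\bR$ from $\Lambda^+$ to $\Lambda^-$ is the trace-free Ricci
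tensor, and $o_i$ is trace-free. Hence $\langle f_H,o_i\rangle$ is a fixed
nonzero multiple of $\langle da_i,\Omega\rangle$. As $w$ is constant on the
spheres $r=R$, two applications of Stokes' theorem give
\[ \int_{r\le R}\langle da_i,\Omega\rangle=-\int_{r=R}a_i\wedge\Omega
   =\frac1{2w(R)}\int_{r=R}da_i\wedge\sigma_1 . \]
At infinity $da_i=\bR(H)\omega_i^\euc+O(r^{-4})$. Because $\Ric(H)$ is pure
trace, $\bR(H)\omega_i^\euc=\sum_j\bR^+_{ij}\omega_j^\euc$. On the sphere
$r=R$, the form $\omega_j^\euc\wedge\sigma_1$ is
$R^2\sigma_1\wedge\sigma_2\wedge\sigma_3$ for $j=1$, and zero otherwise. So
the limit as $R\to\infty$ is $\frac{\pi^2}2\bR^+_{i1}$.
\end{proof}

\section{Solutions at infinity on the orbifold}\label{sec:infinity}

In this section and the next, all operators are those of $g_0$. Let
$(x^i)$ be local coordinates on $\partial M_0$. We say that a function is
$\cO(x^\mu)$ if it is bounded by $Cx^\mu$, and remains so after applying
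any number of the fields $x\partial_x$ and $\partial_i$. For a tensor this
refers to its components in the frame $(x\partial_x,x\partial_i)$.

Let $\tau$ be a smooth symmetric tensor on $\partial M_0$, trace-free for
$\gamma_0$. Put $\tilde\tau=\zeta(x)x^{-2}\tau$, where $\zeta$ is a fixed
cutoff, supported in the collar and equal to $1$ near $x=0$. Then
$\tr\tilde\tau$, $\nabla_{x\partial_x}\tilde\tau$ and $B\tilde\tau$ are
$\cO(x)$. Moreover $\Ric+3g=\cO(x)$ for every metric of the form in (A).
Therefore $\Phi_{g_0}(g_0+\tilde\tau)$, for small $\tau$, and $P\tilde\tau$
are $\cO(x)$.

Let $\tau$ vary in a finite-dimensional space. As in \cite{GL91}, the
implicit function theorem and (B) give a smooth family of solutions
$g(\tau)\in g_0+\tilde\tau+xC^{2,\alpha}$ of $\Phi_{g_0}(g)=0$, for small
$\tau$. By elliptic regularity, $g(\tau)-g_0$ is a smooth function of
$\tau$ in every $C^{j,\alpha}$. By Lemma \ref{lem:gauge}, $g(\tau)$ is an AH
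Einstein metric, with conformal infinity $[\gamma_0+\tau]$. The derivative
of the family at $0$ is
\begin{equation}\label{eq:htau}
 h_\tau=\tilde\tau-P^{-1}(P\tilde\tau),
\end{equation}
where $P^{-1}$ is the inverse given by (B) for $\mu=1$.

\begin{lemm}\label{lem:infinity}
Let $k$ solve $Pk=0$ and $Bk=0$ on the collar, with
$k\in x^{5/2}C^{j,\alpha}$ for all $j$. If
$\int\langle Gk,P\tilde\tau\rangle=0$ for all $\tau$, then $k=\delta^*X$
near the boundary, for some vector field $X$.
\end{lemm}
\begin{proof}
We first check that $k=\cO(x^{5/2})$. Let $V$ be a smooth vector field,
tangent to the boundary and supported in the collar. The operator $P$ is a
polynomial in $x\partial_x$ and $x\partial_i$ with coefficients smooth up
to the boundary, and this class is stable under commutators with $\Lie_V$.
Thus $\Lie_Vk\in x^{3/2}C^{j,\alpha}$, while
$P\Lie_Vk=[P,\Lie_V]k\in x^{5/2}C^{j,\alpha}$. By (B) for these two weights,
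$\Lie_Vk\in x^{5/2}C^{j,\alpha}$. Iterated Lie derivatives are treated in
the same way, by induction.

Next we pass to geodesic gauge. For $X=\phi\,x\partial_x+Z^i\partial_i$,
\[ \delta^*X(x\partial_x,x\partial_x)=x\partial_x\phi,\qquad
   2x^2\,\delta^*X(\partial_x,\partial_i)
   =(\gamma_x)_{ij}\,\partial_xZ^j+x\,\partial_i\phi . \]
Integrating from $x=0$, we find $\phi=\cO(x^{5/2})$ and $Z^i=\cO(x^{7/2})$
such that $k-\delta^*X=x^{-2}\kappa$, where $\kappa$ is a path of tensors on
$\partial M_0$ with $\kappa_{ij}=\cO(x^{5/2})$. The tangential part of
$\delta^*X$ equals that of $-\phi g_0$, up to $\cO(x^{7/2})$. By
\eqref{eq:id}, $L(x^{-2}\kappa)=0$.

The tangential and normal Einstein equations for $x^{-2}(dx^2+\gamma_x)$
are (see \cite{Gra00})
\begin{gather*}
 x\gamma''-2\gamma'-(\tr\gamma')\gamma
   =x\big(\gamma'\gamma^{-1}\gamma'-\tfrac12(\tr\gamma')\gamma'+2\Ric_\gamma\big),\\
 x\tr\gamma''-\tr\gamma'=\tfrac x2|\gamma'|^2 .
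\end{gather*}
Linearize them and multiply by $x$. Let $D=x\partial_x$, take traces with
$\gamma_0$, and write $\equiv$ for equality modulo $x$ times a differential
operator in $D$ and $\partial_i$, with smooth coefficients, applied to
$\kappa$. We obtain
\[ D(D-3)\kappa\equiv(D\tr\kappa)\gamma_0,\qquad D(D-2)\tr\kappa\equiv0 . \]
The trace of the first relation is $D(D-6)\tr\kappa\equiv0$. Hence
\begin{equation}\label{eq:ode}
 D\tr\kappa\equiv0,\qquad D(D-3)\kappa\equiv0 .
\end{equation}
Integration gives $\kappa_{ij}=x^3(\kappa_3)_{ij}+\cO(x^{7/2})$, with
$\kappa_3$ smooth and trace-free.

It follows that
$\langle Gk,\tilde\tau\rangle=x^3\langle\kappa_3,\tau\rangle+\cO(x^{7/2})$.
Apply Green's formula on $\{x\ge\epsilon\}$, with outer normal
$\nu=-x\partial_x$. Since $PGk=0$ and $\nabla_\nu\tilde\tau=\cO(x)$,
\[ \int\langle Gk,P\tilde\tau\rangle
  =\lim_{\epsilon\to0}\frac12\int_{x=\epsilon}\nu\langle Gk,\tilde\tau\rangle
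  =-\frac32\int_{\partial M_0}\langle\kappa_3,\tau\rangle . \]
Taking $\tau=\kappa_3$ shows that $\kappa_3=0$. Now \eqref{eq:ode} improves
$\cO(x^\mu)$ to $\cO(x^{\mu+1})$ for every $\mu>3$, so $\kappa$ vanishes to
infinite order. By (C), $\kappa=0$ near the boundary.
\end{proof}

\section{Jets at the singular points}\label{sec:jets}

At each $p_a$, choose oriented normal coordinates $z$ for $g_0$ on a small
ball. Since $SO(4)$ is transitive on the unit sphere of $\Lambda^+\R^4$, the
hypothesis of Theorem \ref{th:main} allows us to choose them so that
\begin{equation}\label{eq:hyp}
 \bR^+_{g_0}(p_a)\,\omega_1^\euc=0 .
\end{equation}
We take the charts disjoint, inside $\{x=1\}$, and so small that
$|g_0-\euc|<\frac14$ on them. Let $\chi(|z|)\in[0,1]$ be a cutoff with compact
support in these charts, equal to $1$ near the $p_a$. By invariance under
$\Z_2$, Taylor expansions of 2-tensors at $p_a$ contain only even terms.

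\begin{prop}\label{prop:jets}
Let $H_1,\dots,H_m$ be quadratic tensors with $\Ric(H_a)=0$. Then there are
a tensor $\tau$ and a compactly supported vector field $X$ such that
$h_\tau+\delta^*X=H_a+O(|z|^4)$ at each $p_a$.
\end{prop}
\begin{proof}
The 2-jets of symmetric tensors at $p_1,\dots,p_m$ form a
finite-dimensional space. Let $\ell$ be a linear form on it which vanishes
on all $h_\tau$ and all $\delta^*X$. It suffices to show that
$\ell(\chi H)=0$ when $H$ is a quadratic tensor with $\Ric(H)=0$, placed at
one of the points, say $p$.

\emph{The dual solution.} View $\ell$ as a distribution of order two,
supported at the $p_a$. It satisfies $\delta\ell=0$. A local parametrix of
$P$, corrected by (B), gives a distribution $k$ with $Pk=G\ell$. It is
smooth away from the $p_a$, and lies in $x^{5/2}C^{j,\alpha}$ near the
boundary. The kernel of the parametrix has a singularity of order
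$|z-z'|^{-2}$, so $|k|=O(|z|^{-4})$ and $|\nabla k|=O(|z|^{-5})$ at the
$p_a$. By Green's formula, whose boundary term is $O(x^{1/2})$,
\begin{equation}\label{eq:dual}
 \ell(v)=(Gk,Pv)\quad\text{for all smooth }v\in xC^{2,\alpha}.
\end{equation}
By \eqref{eq:id}, $\frac12(\nabla^*\nabla+3)Bk=BG\ell=\delta\ell=0$ on all of
$M_0$. So $Bk$ is smooth, and it vanishes by the maximum principle.

Take $v=h_\tau-\tilde\tau$ in \eqref{eq:dual}. Then $\ell(v)=0$ and
$Pv=-P\tilde\tau$, so Lemma \ref{lem:infinity} applies. Thus $k=\delta^*X$
near the boundary.

\emph{Continuation.} We follow Nomizu's argument for Killing fields
\cite{Nom60}. On the regular part of $M_0$, the metric is analytic in
harmonic coordinates \cite{DK81}, and so is $k$, because $Pk=0$. Along a
geodesic with velocity $T$, any solution of $\delta^*X=k$ satisfies
\begin{equation}\label{eq:jacobi}
 \nabla_T\nabla_TX+R(X,T)T=2(\nabla_Tk)(T,\cdot)-(\nabla_\cdot k)(T,T).
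\end{equation}
Given a germ of solution at a point $q$, solve \eqref{eq:jacobi} along the
geodesics from $q$. This extends the germ to an analytic vector field on a
normal ball about $q$, and the equation $\delta^*X=k$ persists there by
analyticity. The radius of the ball does not depend on the germ, and is
locally bounded below. So germs continue along every path in the regular
part, which is connected.

The double cover of the punctured chart at $p$ is simply connected, and
therefore carries a solution of $\delta^*X=k$. Integrating
\eqref{eq:jacobi} along the rays gives $|X|=O(|z|^{-3})$.

\emph{Conclusion.} Put $v=L(\chi H)$. Then $Bv=0$ and $v(p)=\Ric(H)=0$, so
$v=O(|z|^2)$ by parity. Since $\delta Gk=0$, formula \eqref{eq:dual} gives
$\ell(\chi H)=(Gk,v)$. The tensors $v_\lambda=\psi(|z|/\lambda)\,v$ tend to
$v$ in $C^1$ as $\lambda\to0$. By \eqref{eq:dual} and (B),
\[ (Gk,v-v_\lambda)=\ell\big(P^{-1}(v-v_\lambda)\big)\longrightarrow0 . \]
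On the other hand, $Bv_\lambda$ is supported in
$\{\lambda\le|z|\le2\lambda\}$, where it is $O(\lambda)$. Integrating on the
double cover,
\[ 2(Gk,v_\lambda)=\int\langle\delta^*X,Gv_\lambda\rangle
   =\int\langle X,Bv_\lambda\rangle
   =O(\lambda^{-3}\cdot\lambda\cdot\lambda^4). \]
Hence $\ell(\chi H)=0$.
\end{proof}

Let $\cS$ be the space of $m$-tuples $s=(s_a)$ of trace-free symmetric
endomorphisms of $\Lambda^+\R^4$.

\begin{coro}\label{cor:family}
For small $s\in\cS$ there are AH Einstein metrics $g_0(s)$ on $M_0$, with
$g_0(0)=g_0$ and $g_0(s)-g_0$ smooth in $s$ in every $C^{j,\alpha}$, such that
at each $p_a$
\begin{gather*}
 g_0(s)=\euc+H_a(s)+O(|z|^4),\\
 \bR^+(H_a(s))=\bR^+_{g_0}(p_a)+s_a+O(|s|^2),
\end{gather*}
where $H_a(s)$ is a quadratic tensor with $\Ric(H_a(s))=-3\euc$.
\end{coro}
\begin{proof}
Each $s_a$ is a self-dual Weyl tensor, hence the curvature of a quadratic
tensor with zero Ricci curvature. Apply Proposition \ref{prop:jets} to these
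tensors, choosing $\tau(s)$ and $X(s)$ linear in $s$. Pull back $g(\tau(s))$
by the time-one flow of $\frac12X(s)$. The resulting family has derivative
$h_{\tau(s)}+\delta^*X(s)$ at $0$, so its value at $p_a$ is a matrix
$b_a(s)=1+O(|s|^2)$. Pull back once more by
$z\mapsto z+\chi\,(b_a(s)^{-1/2}-1)z$. This makes the value exactly $\euc$,
and does not change the derivative at $s=0$.
\end{proof}

\section{The approximate solution}\label{sec:approx}

Put $y=z/\sqrt t$ in each chart. This identifies the punctured chart at
$p_a$ with a region of a copy $Y_a$ of $Y$, and we add the zero section
$S_a$ to obtain $M$. Dilations extend to diffeomorphisms of $Y$, so $M$ does
not depend on $t$.

We work at the scale of the bubble. From now on $\euc=|dy|^2$, and the
Einstein constant on $M$ is $\Lambda=-3t$. For small $t$ and $s$, define
$\hat g_{t,s}=t^{-1}g_0(s)$ outside the charts, and
\begin{equation}\label{eq:approx}
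 \hat g_{t,s}=\eh+\psi\,\big(t^{-1}g_0(s)-\euc\big)-(1-\chi)(\eh-\euc)
\end{equation}
inside them. Here $\psi=\psi(|y|)$ and $\chi=\chi(|z|)$, so that on the whole
neck $\hat g_{t,s}=\eh+t^{-1}g_0(s)-\euc$. This tensor is a metric: it equals
$\eh$ for $r\le1$, and it is at least $\frac14\euc$ in the rest of the chart,
because $\eh\ge\frac12\euc$ there.

On $M$ we use the weight
\[ \rho=\chi\,(1+r^4)^{1/4}+(1-\chi)\,t^{-1/2}. \]
Norms are taken with $\hat g_{t,0}$. \emph{All bounds are now uniform in $t$
and $s$, and hold for the derivatives in $s$ as well.} By Corollary
\ref{cor:family},
\begin{equation}\label{eq:taylor}
 t^{-1}g_0(s)-\euc=tH_a(s)+O(t^2\rho^4)=O(t\rho^2)
\end{equation}
in the charts, for $r\ge1$, with $H_a(s)$ written in the variable $y$.

\begin{lemm}\label{lem:error}
The tensor $E_{t,s}=t^{-1}\Ric(\hat g_{t,s})+3\hat g_{t,s}$ vanishes outside
the charts and is $O(\rho^{-4})$. As $t\to0$, it converges smoothly to
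$f_{H_a(s)}$ on compact subsets of $Y_a$, together with its derivatives in
$s$.
\end{lemm}
\begin{proof}
On a compact subset of $Y_a$ we have $\hat g_{t,s}=\eh+t\psi H_a(s)+O(t^2)$.
This gives the convergence, and the bound for $r\le2$.

For $r\ge2$, write $\hat g_{t,s}=\euc+a+b$, where
$a=\chi(\eh-\euc)=O(\rho^{-4})$ and $b=t^{-1}g_0(s)-\euc=O(t\rho^2)$. Since
$\Ric(\euc)=0$ and $\Ric(\euc+b)=-3t(\euc+b)$,
\[ tE_{t,s}=\Ric(\euc+a)+3ta
  +\int_0^1\!\!\int_0^1 d^2_{\euc+\lambda a+\lambda'b}\Ric\,(a,b)\,d\lambda\,d\lambda' . \]
The first term vanishes where $\chi=1$. Elsewhere $\rho$ is comparable to
$t^{-1/2}$, and this term is $O(\rho^{-6})=O(t\rho^{-4})$. The second term is
$O(t\rho^{-4})$. The third is bilinear in $(a,b)$ and involves two
derivatives in all, so it is
$O(\rho^{-2}\cdot\rho^{-4}\cdot t\rho^2)=O(t\rho^{-4})$.
\end{proof}

\section{The linear problem}\label{sec:linear}

The metrics $\rho^{-2}\hat g_{t,0}$ have bounded geometry, uniformly in $t$
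(in local covers at the remaining orbifold points). As in
\eqref{eq:norms}, we use them to define
\[ \|u\|_{\cU_t}=\|x^{-1}\rho^{-1}u\|_{C^{2,\alpha}},\qquad
   \|v\|_{\cV_t}=\|x^{-1}\rho\,v\|_{C^{0,\alpha}} . \]
Let $P_{t,s}$ be the operator $P$ of $\hat g_{t,s}$. There are two model
problems.

\emph{On the bubbles.} Let $\cU_Y$ and $\cV_Y$ now refer to the disjoint
union of the $Y_a$, so that $A$ takes values in $\R^m$. Let $f(s)\in\cV_Y$ be
equal to $f_{H_a(s)}$ on $Y_a$, and let $\dot f$ be its differential at $s=0$.
The operator
\[ \cD:\cU_Y\times\cS\to\cV_Y\times\R^m,\qquad
   \cD(u,s)=\big(P_\eh u+\dot f(s),\,A(u)\big), \]
is surjective. Indeed, Lemma \ref{lem:obs} and Corollary \ref{cor:family}
give
\[ \int_{Y_a}\langle\dot f(s),o_i\rangle
   =c\,\langle s_a\omega_1^\euc,\omega_i^\euc\rangle, \]
and $s_a\omega_1^\euc$ can be any element of $\Lambda^+\R^4$. So, given $v$,
we can choose $s$ such that $v-\dot f(s)$ lies in the image of $P_\eh$, by (D)
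and Lemma \ref{lem:ker}. We then adjust $A(u)$ by adding multiples of $o_1$.
The kernel of $\cD$ is finite-dimensional, so $\cD$ has a bounded right
inverse.

\emph{On the orbifold.} Define $\cU_0$ and $\cV_0$ on
$M_0-\{p_1,\dots,p_m\}$ like $\cU_t$ and $\cV_t$, using $g_0$ and the weight
$\rho_0=\chi|z|+1-\chi$. Then $P_{g_0}:\cU_0\to\cV_0$ has a bounded right
inverse. To see this, apply a local parametrix to the part of the right-hand
side near the $p_a$. The identity
\[ \int_{\R^4}|z-z'|^{-2}|z'|^{-3}dz'=C|z|^{-1} \]
and Schauder estimates on dyadic annuli put the result in $\cU_0$. The
remainder is handled by (B).

If $g_0$ and $\rho_0$ are replaced by $t^{-1}g_0$ and $t^{-1/2}\rho_0$, the
operator becomes $tP_{g_0}$, and $\|u\|_{\cU_0}$ and $\|Pu\|_{\cV_0}$ are both
multiplied by $\sqrt t$. So the bound on the right inverse is unchanged. We
use these rescaled norms below.

\smallskip
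To combine the models, choose $\theta_1$ and $\theta_2$ with
$\theta_1^2+\theta_2^2=1$, given by fixed smooth functions of
$\log\rho/|\log t|$, such that
\[ \theta_1=1\text{ for }\rho\le t^{-1/6},\qquad
   \theta_1=0\text{ for }\rho\ge t^{-1/3}. \]
Then $\rho^j|\nabla^j\theta_i|\le C_j/|\log t|$ for $j\ge1$. On the support of
$\theta_1$, both $\hat g_{t,s}-\eh$ and $\rho^2\Lambda$ are $O(t\rho^2)$, and
$t\rho^2\le t^{1/3}$. On the support of $\theta_2$, we have
$\hat g_{t,0}-t^{-1}g_0=O(\rho^{-4})$, and $\rho^{-4}\le t^{2/3}$. On these
supports the norms on $M$ are uniformly equivalent to those of the
corresponding model. Consequently, as $t\to0$,
\begin{equation}\label{eq:commute}
\begin{aligned}
 \|P_{t,0}(\theta_1u)-\theta_1P_\eh u\|_{\cV_t}&\le o(1)\,\|u\|_{\cU_Y},\\
 \|P_{t,0}(\theta_2u)-\theta_2\,tP_{g_0}u\|_{\cV_t}&\le o(1)\,\|u\|_{\cU_0}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:inverse}
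For small $t$, the operator
\[ \cD_t:\cU_t\times\cS\to\cV_t\times\R^m,\qquad
   \cD_t(u,s)=\big(P_{t,0}u+\theta_1\dot f(s),\,A(u)\big), \]
has a right inverse bounded independently of $t$.
\end{prop}
\begin{proof}
Given $(v,b)$, use the two right inverses to solve
$\cD(u_1,s)=(\theta_1v,b)$ and $tP_{g_0}u_2=\theta_2v$. The map
$(v,b)\mapsto(\theta_1u_1+\theta_2u_2,s)$ is linear and uniformly bounded. By
\eqref{eq:commute},
\[ \cD_t(\theta_1u_1+\theta_2u_2,s)
   =(\theta_1^2v+\theta_2^2v,\,b)+o(1)\|(v,b)\| . \]
A Neumann series removes the error.
\end{proof}

\section{The Einstein metrics}\label{sec:einstein}

We can now prove Theorem \ref{th:main}. For $u$ in a bounded subset of
$\cU_t$, and small $s$ and $t$, define $F_t(u,s)\in\cV_t\times\R^m$ by
\[ F_t(u,s)=\frac1t\Big(\Phi_{\hat g_{t,s}}(\hat g_{t,s}+tu),\ 
   \big(\Area_{\hat g_{t,s}+tu}(S_a)-1\big)_{a}\Big). \]
Since $\hat g_{t,s}=\eh$ near the $S_a$, Taylor's formula gives
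\begin{equation}\label{eq:F}
 F_t(u,s)=\big(E_{t,s}+P_{t,s}u,\ A(u)\big)+t\,Q_t(u,s).
\end{equation}
The terms $E_{t,s}$, $P_{t,s}u$ and $Q_t(u,s)$ are bounded, together with
their first two derivatives in $(u,s)$, independently of $t$. For $E_{t,s}$
this follows from Lemma \ref{lem:error}. For the other two, use the uniform
charts of the metric $\rho^{-2}\hat g_{t,0}$, in which $t\rho^2$,
$d\log\rho$ and $d\log x$ are bounded with their derivatives. There $\Phi$ is a
uniformly smooth function of the 2-jets of $\rho^{-2}\hat g_{t,s}$ and
$\rho^{-2}tu$. The tensor $\rho^{-2}u$ has size $x/\rho$, which is the size
allowed by $\cV_t$. The quadratic remainder has size $(x/\rho)^2$, and
$x/\rho$ is bounded.

Lemma \ref{lem:error} also implies that, as $t\to0$,
\begin{equation}\label{eq:limit}
 \|E_{t,0}-\theta_1f(0)\|_{\cV_t}\to0,\qquad
 \big\|\partial_sE_{t,s}|_{s=0}-\theta_1\dot f\big\|_{\cV_t}\to0 .
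\end{equation}
Indeed, all the terms are $O(\rho^{-4})$, so the region $\rho\ge R$
contributes $O(1/R)$ to these norms, while on $\rho\le R$ there is smooth
convergence.

We now use the curvature hypothesis. By \eqref{eq:hyp} and Lemma
\ref{lem:obs}, $f(0)$ is orthogonal to the $o_i$ on each $Y_a$. By (D) and
Lemma \ref{lem:ker}, there is $u_0\in\cU_Y$ with
\[ P_\eh u_0=-f(0),\qquad A(u_0)=0 . \]
The points $q_t=(\theta_1u_0,0)$ are bounded in $\cU_t\times\cS$. From
\eqref{eq:commute}, \eqref{eq:F} and \eqref{eq:limit} we get
\[ \|F_t(q_t)\|\to0,\qquad\|d_{q_t}F_t-\cD_t\|\to0 . \]
In the second limit there is one more term,
$(\partial_sP_{t,s})(\theta_1u_0)$. Its norm is $O(t^{1/3})$, because
$\partial_s\hat g_{t,s}=O(t\rho^2)$ on the support of $\theta_1$.

By Proposition \ref{prop:inverse}, $d_{q_t}F_t$ therefore has a uniformly
bounded right inverse $K_t$. The differential of the map
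\[ v\longmapsto v-F_t(q_t+K_tv) \]
has norm at most $C\|v\|$. So, for small $t$, this map is a contraction of the
ball of radius $2\|F_t(q_t)\|$ into itself. Its fixed point gives a zero
$(u_t,s_t)$ of $F_t$, with $u_t$ bounded in $\cU_t$ and $s_t\to0$.

The metric $\hat g_{t,s_t}+tu_t$ is smooth. Its gauge term
$tB_{\hat g_{t,s_t}}u_t$ is $O(x)$ at infinity, so by Lemma \ref{lem:gauge} it
is Einstein with constant $-3t$. Hence
\[ g_t=t\,(\hat g_{t,s_t}+tu_t) \]
satisfies $\Ric(g_t)=-3g_t$, and gives each $S_a$ the area $t$. Near the
boundary it differs from $g_0(s_t)$ by an element of $xC^{2,\alpha}$, so it is
AH.

On compact subsets of $Y_a$ we have $g_t/t=\eh+O(t)$ in $C^{2,\alpha}$. On
compact subsets of $M_0-\{p_1,\dots,p_m\}$ we have $t\hat g_{t,s_t}\to g_0$,
and $t^2u_t=O(t^{3/2})$ in $C^{2,\alpha}(g_0)$. In both regions the reference
metrics converge smoothly. Interior estimates for the elliptic equation
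$\Phi=0$ then turn $C^{2,\alpha}$ convergence into $C^\infty$ convergence. This
proves the theorem. \qed

\begin{rema}\label{rem:smooth}
To obtain a family smooth in $t$, restrict $s$ to a subspace of dimension $3m$
on which $s\mapsto(s_a\omega_1^\euc)_a$ is bijective. Append to $A$ and to
$F_t$ the $2m$ linear components $\int_{S_a}\langle u,o_j\rangle$, $j=2,3$. On
each $Y_a$ the three components of $A$ are then independent on the kernel of
$P_\eh$, so the proof is unchanged. By (B), the surjective operator
$d_{q_t}F_t$ now has index zero, so it is invertible. Thus $F_t$ is injective,
with invertible differential, on a ball of fixed radius about $q_t$. In the
coordinates $z$, both $F_t$ and $q_t$ are smooth in $t>0$, and the spaces change
only by equivalent norms. By the implicit function theorem, $(u_t,s_t)$ is
smooth in $t$.
\end{rema}

\end{document}
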